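# Pseudoholomorphic discs in the triangular cylinder, by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhov and Tumanov proved that through every point of a triangular cylinder in $\mathbb C^n$ there passes a pseudoholomorphic disc of area 1 with boundary on the boundary of the cylinder. This implies Gromov's non-squeezing theorem. We give a simpler proof of their theorem. We parametrize the disc by the triangle itself and reflect in its sides, so that the boundary value problem becomes a periodic problem. Fourier series and one fixed point argument then solve it. No weighted singular integrals are needed.

## 1. Introduction

Let $\mathbb D$ be the unit disc, and let
$$\Delta=\{z\in\mathbb C:\ 0<\operatorname{Im}z<1-|\operatorname{Re}z|\},\qquad \Sigma=\Delta\times\mathbb C^{n-1}.$$
The triangle $\Delta$ has vertices $-1,1,i$ and area 1. We write $b$ for boundary, $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\bar\zeta$. Vectors carry the Euclidean norm and matrices the operator norm. For the standard symplectic form $\omega$ on $\mathbb C^n$, the area of a map $Z$ from a plane domain to $\mathbb C^n$ is
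$$\operatorname{Area}(Z)=\int Z^*\omega=\int\big(|\partial Z|^2-|\bar\partial Z|^2\big)\,dx\,dy .$$

**Theorem** (Sukhov–Tumanov [ST1, Theorem 3.1]). *Let $A$ be a continuous complex $n\times n$ matrix function on $\mathbb C^n$ that vanishes outside $\Sigma$ and satisfies $\|A\|\le a$ for some $0<a<1$. There is $p>2$, depending only on $a$, such that for every $Z^0=(z^0,w^0)\in\Sigma$ the equation*
$$\bar\partial Z=A(Z)\,\overline{\partial Z}\tag{1}$$
*has a solution $Z\in W^{1,p}(\mathbb D,\mathbb C^n)$ with*
$$Z(\overline{\mathbb D})\subset\overline\Sigma,\qquad Z(b\mathbb D)\subset b\Sigma,\qquad Z^0\in Z(\mathbb D),\qquad \operatorname{Area}(Z)=1 .$$

### Earlier work

Gromov [Gr] proved non-squeezing using moduli spaces of pseudoholomorphic spheres. The recent treatments [B+] and [F] also use these spaces. Sukhov and Tumanov avoided them by proving the theorem above, and theirs is the simplest proof of it that I know.

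They encode the boundary conditions in two modified Cauchy–Green operators on $\mathbb D$. One of these has the weight $(\zeta-1)^{1/4}(\zeta+1)^{1/4}(\zeta-i)^{1/2}$. Its $L^p$ theory, which goes back to Antoncev and Monakhov, is quoted in [ST1] and proved in an appendix of [ST2]. The Hilbert space version of the theorem in [ST3] follows the same scheme.

### What is new

The contribution of this paper is the proof. In [ST1] the triangle serves to make the boundary conditions linear. We use a further property: this triangle tiles the plane by reflections. With $\Delta$ as the *source* of the map, the boundary conditions become symmetries of a map defined on all of $\mathbb C$. This simplifies the main steps as follows.

| Step | In [ST1] | Here |
|---|---|---|
| Linear theory | Two modified Cauchy–Green operators, with quoted weighted estimates | One Fourier multiplier, $\bar\xi/\xi$ |
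| Existence | The contraction principle nested inside a Schauder argument | One fixed point of an explicit map |
| Passing through $Z^0$ | An auxiliary map $\mathbb C\to\overline{\mathbb D}$, and a lemma excluding fixed points on $b\mathbb D$ | The marked point moves freely in $\mathbb C$, and symmetry places it in $\Delta$ |
| Area | A degree computation, Stokes' formula and an approximation argument | Parseval's identity |

In exchange we need a short reflection argument (Lemma 2) and one application of Hölder's inequality. The only singular integral estimate left is the classical one on the torus, and Appendix A gives a short proof of it.

The triangular cylinder, and the idea of making the marked point an unknown of the fixed point problem, come from [ST1]. It is remarked in [ST3] that all components may be given the same boundary conditions. Working in $L^q$ with $q$ slightly above 2 is the classical Bojarski–Vekua method. Glutsyuk [Gl] used Fourier series on a torus to solve the scalar Beltrami equation.

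We use standard facts about Sobolev spaces and holomorphic functions of one variable, the Riesz–Thorin theorem, and the Schauder–Tychonoff theorem [DS, V.10]. The last states that *a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.*

## 2. Solving $\bar\partial h=f$ by reflection

Let $\mathbb T=\mathbb C/(4\mathbb Z+4i\mathbb Z)$, with Lebesgue measure normalized to total mass 1. We identify functions on $\mathbb T$ with periodic functions on $\mathbb C$. The following classical fact is proved in Appendix A.

**Lemma 1.** *Let $2\le q\le4$. For each $f\in L^q(\mathbb T,\mathbb C^n)$ of mean zero there is a unique $h\in W^{1,q}(\mathbb T,\mathbb C^n)$ of mean zero with $\bar\partial h=f$. The linear map $f\mapsto h$ is bounded, and*
$$\|\partial h\|_2=\|f\|_2,\qquad \|\partial h\|_q\le s_q\|f\|_q,\tag{2}$$
*where $s_q$ depends only on $q$, and $s_q\to1$ as $q\to2$.*

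Cut each square $[2j-1,2j+1]\times[2k,2k+2]$, $j,k\in\mathbb Z$, along both diagonals. This tiles the plane by triangles, and $\Delta$ is one of them. Let $\Gamma$ be the group generated by the reflections in the sides of $\Delta$:
$$\sigma_1(\zeta)=\bar\zeta,\qquad \sigma_2(\zeta)=-i\bar\zeta+1+i,\qquad \sigma_3(\zeta)=i\bar\zeta-1+i .$$
This is the familiar reflection group of the tiling. Every tile is $\gamma\Delta$ for exactly one $\gamma\in\Gamma$ (see [H, §4.5]), and $\Gamma$ contains the translations by $4$ and $4i$. Since $\Delta$ has area 1,
$$\int_{\mathbb T}g=\int_\Delta g\,dx\,dy\qquad\text{for every $\Gamma$-invariant }g\in L^1(\mathbb T).\tag{3}$$

**Lemma 2.** *Let $2<q\le4$. There is a bounded real-linear operator $T:L^q(\Delta,\mathbb C^n)\to W^{1,q}(\mathbb T,\mathbb C^n)$ such that $h=Tf$ has the following properties.*

1. *$\bar\partial h=f$ on $\Delta$.*
2. *If $\sigma(\zeta)=\alpha\bar\zeta+\beta$ is one of $\sigma_1,\sigma_2,\sigma_3$, then $h\circ\sigma=\alpha\bar h$ and $(\partial h)\circ\sigma=\overline{\partial h}$.*
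3. *The relations (2) hold with the norms taken over $\Delta$.*

*Proof.* Each $\gamma\in\Gamma$ has the form $\alpha\zeta+\beta$ or $\alpha\bar\zeta+\beta$, with $\alpha^2=\pm1$. Extend $f$ from $\Delta$ to the other tiles by setting, in the two cases respectively,
$$f(\gamma\zeta)=\alpha^2f(\zeta)\qquad\text{or}\qquad f(\gamma\zeta)=\alpha^2\,\overline{f(\zeta)} .$$
The sign $\alpha^2$ is multiplicative in $\gamma$, so these identities hold for almost every $\zeta\in\mathbb C$. In particular $f$ is periodic. The quarter-turn $\sigma_2\sigma_1$ changes $f$ into $-f$, so $f$ has mean zero. Let $Tf=h$ be the solution given by Lemma 1. Property 1 holds by construction.

For $\sigma$ as in property 2, the function $h^*=\alpha\,\overline{h\circ\sigma}$ is periodic and has mean zero. By the chain rule,
$$\bar\partial h^*=\alpha^2\,\overline{f\circ\sigma}=f,\qquad \partial h^*=\overline{(\partial h)\circ\sigma}.$$
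Uniqueness in Lemma 1 gives $h^*=h$, which proves property 2. Finally, $|f|$ and $|\partial h|$ are $\Gamma$-invariant, so (3) gives property 3 and the boundedness of $T$. ∎

Since $q>2$, the embedding $W^{1,q}(\mathbb T)\subset C(\mathbb T)$ is compact. Hence $T$ takes weakly convergent sequences to uniformly convergent ones.

## 3. Proof of the theorem

Fix $q\in(2,4]$ with $as_q<1$, and put $M=a/(1-as_q)$. Let $e=(1,0,\dots,0)\in\mathbb C^n$. We write $z$ and $h_1$ for the first components of $Z$ and $h$. Steps 1–4 construct the required map on $\Delta$, and Step 5 transfers it to $\mathbb D$.

### Step 1. The fixed point

Let $B$ be the closed ball of radius $M$ about 0 in $L^q(\Delta,\mathbb C^n)$, with the weak topology. It is convex, and it is compact and metrizable because $L^q$ is reflexive and separable. Choose $N$ with $\sup|Tf|\le N$ for all $f\in B$, and let $K=\{\tau\in\mathbb C:|\tau-z^0|\le N\}$.

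For $(f,\tau)\in B\times K$, put $h=Tf$ and define
$$Z(\zeta)=Z^0+(\zeta-\tau)e+h(\zeta)-h(\tau)\qquad(\zeta\in\mathbb C),$$
$$F(f,\tau)=\Big(A(Z)\,\overline{\partial Z}\,\big|_\Delta\,,\ \ z^0-h_1(\tau)\Big).$$
Since $\partial Z=e+\partial h$, the first entry of $F(f,\tau)$ has $L^q$ norm at most $a(1+s_qM)=M$. The second entry lies in $K$. So $F$ maps $B\times K$ to itself.

To see that $F$ is continuous, let $f_k\to f$ weakly in $B$ and $\tau_k\to\tau$. Then $h_k\to h$ uniformly, so the second entries converge. Also $Z_k\to Z$ uniformly, so $A(Z_k)\to A(Z)$ uniformly on $\overline\Delta$. Since $T$ is bounded and real-linear, $\overline{\partial Z_k}\to\overline{\partial Z}$ weakly in $L^q(\Delta)$. The product of these uniformly and weakly convergent sequences converges weakly to $A(Z)\overline{\partial Z}$.

By the Schauder–Tychonoff theorem, $F$ has a fixed point $(f,\tau)$. The corresponding map $Z$ satisfies $Z(\tau)=Z^0$, and on $\Delta$ it satisfies
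$$\bar\partial Z=f=A(Z)\overline{\partial Z}.$$
The equation $\tau=z^0-h_1(\tau)$ gives $z(\zeta)=\zeta+h_1(\zeta)$. By property 2 of Lemma 2, $z\circ\sigma_j=\sigma_j\circ z$ for $j=1,2,3$. Therefore
$$z\circ\gamma=\gamma\circ z\qquad\text{for all }\gamma\in\Gamma.\tag{4}$$

### Step 2. The image and the boundary

Let $L$ be the union of the three lines containing the sides of $\Delta$. These lines are the fixed sets of the $\sigma_j$, so by (4) the map $z$ takes each of them into itself. Thus $z(b\Delta)\subset L$, and $z$ fixes the three vertices.

Consider the open set $G=\{\zeta\in\Delta:z(\zeta)\notin\overline\Delta\}$. On $G$ we have $A(Z)=0$, so $z$ is holomorphic there. If $z$ were constant on a component of $G$, that component would be both open and closed in $\Delta$. It would then equal $\Delta$, which is impossible because $z$ fixes the vertices. By the open mapping theorem, $z(G)$ is open.

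The components of $\mathbb C\setminus L$ are $\Delta$ and six unbounded regions. If $W$ is one of the six, then $z(b\Delta)\subset L$ gives
$$W\cap z(G)=W\cap z(\overline\Delta).$$
This set is open, closed in $W$, and bounded, so it is empty. Hence the open set $z(G)$ lies in $L$, and must itself be empty. We conclude that
$$z(\overline\Delta)\subset\overline\Delta,\qquad z(b\Delta)\subset L\cap\overline\Delta=b\Delta .$$
That is, $Z(\overline\Delta)\subset\overline\Sigma$ and $Z(b\Delta)\subset b\Sigma$.

### Step 3. The marked point

By Step 2 and (4), $z$ maps every closed tile into itself. The closed tiles other than $\overline\Delta$ have union $\mathbb C\setminus\Delta$, so $z$ maps $\mathbb C\setminus\Delta$ into itself. Since $z(\tau)=z^0\in\Delta$, it follows that $\tau\in\Delta$. Thus $Z^0\in Z(\Delta)$.

### Step 4. The area

By Lemma 2, $\partial h$ and $f$ have the same norm in $L^2(\Delta)$. The function $\operatorname{Re}\partial h_1$ is $\Gamma$-invariant and has mean zero on $\mathbb T$, so by (3) its integral over $\Delta$ vanishes. Hence
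$$\operatorname{Area}(Z|_\Delta)=\int_\Delta\big(1+2\operatorname{Re}\partial h_1+|\partial h|^2-|f|^2\big)\,dx\,dy=1 .$$

### Step 5. From the triangle to the disc

Let $\varphi:\mathbb D\to\Delta$ be a conformal map. It extends to a homeomorphism of the closures. Equation (1) and the area are unchanged by conformal reparametrization. So the continuous map $Z\circ\varphi$ has all the required properties, provided its derivative lies in $L^p(\mathbb D)$ for some $p>2$ depending only on $a$.

By the Schwarz–Christoffel formula,
$$|\varphi'(t)|=c\,|t-t_1|^{-3/4}\,|t-t_2|^{-3/4}\,|t-t_3|^{-1/2}$$
with distinct $t_1,t_2,t_3\in b\mathbb D$. Hence $\varphi'\in L^{5/2}(\mathbb D)$. Write
$$|d(Z\circ\varphi)|=\Big((|dZ|\circ\varphi)\,|\varphi'|^{2/q}\Big)\cdot|\varphi'|^{1-2/q}.$$
By change of variables, the first factor has $L^q(\mathbb D)$ norm $\|dZ\|_{L^q(\Delta)}<\infty$. By Hölder's inequality, the product lies in $L^p(\mathbb D)$, where
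$$\frac1p=\frac1q+\frac25\Big(1-\frac2q\Big)=\frac25+\frac1{5q}<\frac12 .$$
Since $q$ depends only on $a$, so does $p$. This proves the theorem. ∎

## Appendix A. Proof of Lemma 1

This argument is classical. It combines M. Riesz's even-power trick, the Calderón–Zygmund method of rotations, and Marcinkiewicz–Zygmund averaging.

The characters of $\mathbb T$ are $E_\xi(\zeta)=\exp(i\operatorname{Re}(\bar\xi\zeta))$ for $\xi\in\frac\pi2(\mathbb Z+i\mathbb Z)$. They satisfy
$$\bar\partial E_\xi=\tfrac i2\,\xi E_\xi,\qquad \partial E_\xi=\tfrac i2\,\bar\xi E_\xi .$$
This gives uniqueness. It also shows that $\bar\partial$ is a bijection on trigonometric polynomials of mean zero, and that $\partial h=S\bar\partial h$ for such polynomials, where $SE_\xi=(\bar\xi/\xi)E_\xi$ and $SE_0=0$. Parseval's identity gives $\|\partial h\|_2=\|\bar\partial h\|_2$ and $\|S\|_{L^2\to L^2}=1$.

*The bound in $L^4$.* For all but countably many $\theta$, we have $\cos(\theta-\arg\xi)\ne0$ for every frequency $\xi\neq0$. For such $\theta$ put
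$$H_\theta E_\xi=-i\operatorname{sgn}\cos(\theta-\arg\xi)\,E_\xi,\qquad H_\theta E_0=0 .$$
Let $u$ be a real trigonometric polynomial of mean zero. Then $v=H_\theta u$ is real, and the frequencies of $u+iv$ lie in an open half-plane bounded by a line through 0. Hence $\int_{\mathbb T}(u+iv)^4=0$. Taking real parts gives
$$\|v\|_4^4\le6\int_{\mathbb T}u^2v^2\le6\|u\|_4^2\,\|v\|_4^2 ,$$
so $\|v\|_4\le\sqrt6\,\|u\|_4$. For a complex trigonometric polynomial $g$, subtract the mean and separate real and imaginary parts. This gives $\|H_\theta g\|_4\le4\sqrt6\,\|g\|_4\le10\|g\|_4$.

Since $\int_0^{2\pi}e^{-it}\operatorname{sgn}\cos t\,dt=4$, the operator
$$\mathcal R=\frac i4\int_0^{2\pi}e^{-i\theta}H_\theta\,d\theta$$
multiplies $E_\xi$ by $\bar\xi/|\xi|$ for $\xi\ne0$. Thus $S=\mathcal R^2$, and $\|S\|_{L^4\to L^4}\le(5\pi)^2<256$.

*The bound in $L^q$.* For scalar $g$ and $2\le q\le4$, the Riesz–Thorin theorem gives
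$$\|Sg\|_q\le s_q\|g\|_q,\qquad s_q=256^{\,2-4/q}.$$
For $\mathbb C^n$-valued $f$, apply this to $g=\langle f,\eta\rangle$, raise to the power $q$, and integrate over unit vectors $\eta\in\mathbb C^n$. We have $\int|\langle v,\eta\rangle|^q\,d\eta=c|v|^q$, with $c>0$ independent of $v\in\mathbb C^n$. Therefore $\|Sf\|_q\le s_q\|f\|_q$.

This proves (2) for trigonometric polynomials. Poincaré's inequality then gives $\|h\|_{W^{1,q}}\le C\|\bar\partial h\|_q$ for those of mean zero. The lemma follows by density. ∎

## Appendix B. Non-squeezing

For completeness we recall Gromov's deduction, following [ST1] and [ST3]. Let $B_r$ be the open ball of radius $r$ about 0 in $\mathbb C^n$. We use Lelong's inequality (see [C]): *a proper holomorphic map from an open subset of $\mathbb C$ to $B_\rho$, whose image contains $0$, has area at least $\pi\rho^2$.*

**Corollary** (Gromov). *If $\Psi:B_r\to R\mathbb D\times\mathbb C^{n-1}$ is a $C^1$ embedding with $\Psi^*\omega=\omega$, then $r\le R$.*

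*Proof.* Rescale so that $\pi R^2=1$. Define $g(y)$ by requiring that the area of $\Delta$ below height $g(y)$ equal the area of $R\mathbb D$ below height $y$. Then $(x,y)\mapsto(x/g'(y),g(y))$ is an area-preserving diffeomorphism $R\mathbb D\to\Delta$. So we may assume $\Psi(B_r)\subset\Sigma$.

Write $d\Psi(v)=Pv+Q\bar v$. Evaluating $\Psi^*\omega=\omega$ on $(v,iv)$ gives
$$|Pv|^2-|Q\bar v|^2=|v|^2.\tag{5}$$
Thus $P$ is invertible and $\|Q\bar P^{-1}\|<1$. Fix $0<\rho<r$. Let $\chi$ be a continuous function with values in $[0,1]$, compactly supported in $\Psi(B_r)$ and equal to 1 on $\Psi(B_\rho)$. Apply the theorem to $A=\chi\cdot(Q\bar P^{-1})\circ\Psi^{-1}$, extended by zero, and $Z^0=\Psi(0)$.

Put $\Omega=Z^{-1}(\Psi(B_\rho))$ and $Y=\Psi^{-1}\circ Z:\Omega\to B_\rho$. The image of $Y$ contains 0, and $Y$ is proper because $Z(b\mathbb D)\subset b\Sigma$. By the chain rule, (1) becomes $P\,\bar\partial Y=A(Z)\bar Q\,\bar\partial Y$. Together with (5) and $\|A\|<1$, this forces $\bar\partial Y=0$.

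By (1), the area density of $Z$ is nonnegative. Lelong's inequality therefore gives
$$\pi\rho^2\le\int_\Omega Y^*\omega=\int_\Omega Z^*\omega\le\operatorname{Area}(Z)=\pi R^2 .$$
Letting $\rho\to r$ completes the proof. ∎
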